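\documentclass[10pt,reqno]{article}
\usepackage[b5paper,top=1.2in,left=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Con}[Thm]{Conjecture}
\newtheorem*{MainThm}{Main Theorem}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\def\g{\mathfrak{g}}\def\fa{\mathfrak{a}}
\def\cU{\mathcal{U}}\def\cP{\mathcal{P}}\def\cW{\mathcal{W}}\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}\def\cH{\mathcal{H}}\def\cG{\mathcal{G}}
\def\sA{\mathsf{A}}\def\sB{\mathsf{B}}\def\sP{\mathsf{P}}\def\sU{\mathsf{U}}
\def\bi{\mathbf{i}}\def\bC{\mathbf{C}}\def\l{\lambda}\def\z{\zeta}
\def\<{\langle}\def\>{\rangle}
\newcommand{\til}[1]{\widetilde{#1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

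\begin{document}
\title{Complementary Series and Central Characters of\\ Split Real Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every Lie type, we continue the positive representations $\cP_\l$ of the modular double $\cU_{q\til q}(\g_\R)$ to complex parameters. They carry an invariant inner product for all Hermitian $\l$ in a tube of radius proportional to $b+b^{-1}$. The Casimir operators still act by Weyl characters, but are no longer bounded below by the dimensions of the fundamental representations. For every $q=e^{\pi\bi b^2}$ that is not a root of unity, and every sufficiently large choice of $b$, the central characters of positive representations with a virtual lowest weight are exactly the characters of the elements of $\exp\g_\R$.
\end{abstract}

{\small\textbf{Keywords.} Modular double, positive representation, complementary series, central character, quantum dilogarithm}

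\section{Introduction}\label{sec:intro}

Let $\g$ be a simple Lie algebra of rank $n$, with split real form $\g_\R$ and fundamental representations $V_1,\dots,V_n$. The standard positive representations $\cP_\l$ of the modular double $\cU_{q\til q}(\g_\R)$ depend on a real parameter $\l\in\R^n$ \cite{FI,Ip2,Ip3}. Ip \cite{Ip5} showed that the generalized Casimir operator $\bC_k$ acts on $\cP_\l$ by the Weyl character
\begin{equation}\label{weyl}
C_k(\l)=\tr_{V_k}e^{-4\pi\l},
\end{equation}
so that $C_k(\l)\geq\dim V_k$. The points $C(\l)=(C_1(\l),\dots,C_n(\l))$ fill a region $\cR\subset\R^n$ which is bounded by the discriminant variety. Tensor products and strong irreducibility of $\cP_\l$ have since been studied in type $A$ \cite{SS,IT}.

Other positive representations have central characters outside $\cR$. For the rank one case see \cite{Sch}. In higher rank there are the parabolic representations of Ip \cite{Ip8}, and the degenerate representations of Ip and Man \cite{IM}, which come from Levi subalgebras of type $A$. Ip and Man observed that theirs arise formally at special complex values of $\l$, and compared them with the classical complementary series. Each of these higher rank families has fewer than $n$ continuous parameters.

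Here we construct complementary series with $n$ real parameters in every Lie type, and use them to determine which central characters occur. Call a complex parameter $\l$ \emph{Hermitian} if $\bar\l$ lies in its Weyl group orbit, and put
\begin{equation}
\cE=\{(\tr_{V_1}e^X,\dots,\tr_{V_n}e^X):X\in\g_\R\}\subset\R^n.
\end{equation}
The region $\cR$ is the part of $\cE$ that comes from the split Cartan subalgebra. The terms used in the following statement are defined in Section \ref{sec:prelim}.

\begin{MainThm}
Let $\g$ be any simple Lie algebra. There are constants $c,b_0>0$, depending only on $\g$, with the following properties.
\begin{enumerate}
\item[(1)] For every Hermitian $\l$ with $|\im\l|<c(b+b^{-1})$, there is an integrable positive representation of $\cU_{q\til q}(\g_\R)$, with a virtual lowest weight, on which $\bC_k$ acts by \eqref{weyl}.
\item[(2)] If a positive representation has a central character and a virtual lowest weight, then the eigenvalues of $(\bC_1,\dots,\bC_n)$ form a point of $\cE$.
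\item[(3)] If $b>b_0$, then every point of $\cE$ occurs in \textup{(1)}.
\end{enumerate}
\end{MainThm}

Part (3) puts no restriction on $q$, because replacing $b^2$ by $b^2+12$ changes neither the $*$-algebra $\cU_q(\g_\R)$ nor its Casimirs. Thus, \emph{for every $q$ on the unit circle that is not a root of unity, every point of $\cE$ is the central character of a positive representation of $\cU_q(\g_\R)$.} For small $b$, part (3) says that the Casimirs of the dual half of the modular double fill the region $\cE$ of the Langlands dual of $\g$.

The set $\cE$ has a description by inequalities (Lemma \ref{region}). A real point $C(\l)$ belongs to it if and only if
\begin{equation}\label{sharp}
\det\nolimits_{V_k}(t+e^{-4\pi\l})\geq0\qquad\text{for all }t>0,\quad k=1,\dots,n.
\end{equation}
These are the sharp substitutes for the bounds $C_k\geq\dim V_k$. In rank at least two, no $C_k$ is bounded below on $\cE$.

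The Main Theorem falls short of the following statement.

\begin{Con}\label{con}
For every $b$, the eigenvalues of $(\bC_1,\dots,\bC_n)$ on the integrable positive representations with a central character fill exactly $\cE$.
\end{Con}

Two things are missing. First, part (2) assumes a virtual lowest weight. Second, if $b<1$ is kept fixed, as in \cite{Ip5}, we obtain only part of $\cE$. This part contains a neighborhood of $\cR$ independent of $b$, and all the points that come from Levi subalgebras of type $A$ (Corollary \ref{small}). We do not discuss the irreducibility of the new representations.

The proof adapts two classical ideas: renormalizing an analytically continued principal series \cite{KuS}, and deducing the positivity of an intertwining form by continuity \cite{KnS}. The classical continuity argument uses finite dimensional $K$-types, which are not available here. Instead we show that the intertwiners are almost diagonal on coherent states, up to a Lipschitz weight. This follows the time-frequency approach to Fourier integral operators, see e.g.\ \cite{CGNR}. Once the weight is absorbed into the norm, the forms become a norm continuous family with a spectral gap. All the estimates scale with the distance $(b+b^{-1})/2$ from the real axis to the poles of the quantum dilogarithm, and this gives part (3).

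Section \ref{sec:prelim} fixes the notation and states the results that we quote. Section \ref{sec:kernel} contains the kernel estimates, and Section \ref{sec:comp} constructs the complementary series. In Section \ref{sec:cc} we describe $\cE$ and finish the proof. Section \ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:prelim}

Let $\bi=\sqrt{-1}$, and let $b>0$ with $b^2\notin\Q$. Put $b_i=b$ for a long simple root. For a short one put $b_i=b/\sqrt2$ in types $B,C,F$ and $b_i=b/\sqrt3$ in type $G$. We write $q=e^{\pi\bi b^2}$, $q_i=e^{\pi\bi b_i^2}$, $Q=b+b^{-1}$ and $Q_i=b_i+b_i^{-1}$. Throughout, $b$ is either \emph{small} (all $b_i<1$) or \emph{large} (all $b_i>1$).

\subsection{Notation for roots and weights}

We realize the simple roots of $\g$ in a Euclidean space $\fa$ as $\alpha_i=b_in_i$, where the $n_i$ are unit vectors. Then the vectors $b_i^{-1}n_i$ are the simple roots of the Langlands dual ${}^L\g$. The two root systems have the same Weyl group $W$. If $\omega_i$ are the fundamental weights of $\g$, then those of ${}^L\g$ are $b_i^{-2}\omega_i$. We denote the two weight lattices by $P$ and $\til P$, and put $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$.

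For $\l\in\fa_\C$ let $\l_i=(n_i,\l)$, and define $\varrho\in\fa$ by $\varrho_i=Q_i/2$. The symbol $e^{-4\pi\l}$ denotes the element of the maximal torus of the simply connected group of $\g$ at which $\nu\in P$ takes the value $e^{-4\pi(\nu,\l)}$. This is the normalization of \eqref{weyl} in \cite{Ip5}. The same formula for ${}^L\g$ defines $\til C_k(\l)$.

Every $W$-orbit in $\fa_\C$ contains a point $\l=\mu+\bi y$ with $\mu$ dominant. The stabilizer of $\mu$ is the parabolic subgroup $W_J$, where $J=\{j:\mu_j=0\}$, and we may also take $y$ to be dominant for $W_J$. Such a point is Hermitian if and only if
\begin{equation}\label{herm}
w_Jy=-y,
\end{equation}
where $w_J$ is the longest element of $W_J$.

\subsection{The modular double and its Casimir operators}

The $*$-algebra $\cU=\cU_q(\g_\R)$ has the set of self-adjoint generators
$$\cG=\{e_i,f_i,K^\nu:1\leq i\leq n,\ \nu\in P\}.$$
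They satisfy $K^0=1$, $K^\nu K^{\nu'}=K^{\nu+\nu'}$, the quantum Serre relations, and, with $K_i=K^{\alpha_i}$,
\begin{gather*}
K^\nu e_j=e^{2\pi\bi(\nu,\alpha_j)}e_jK^\nu,\qquad K^\nu f_j=e^{-2\pi\bi(\nu,\alpha_j)}f_jK^\nu,\\
[e_i,f_j]=\delta_{ij}(q_i-q_i^{-1})(K_i^{-1}-K_i).
\end{gather*}
Replacing $(\g,b_i,P)$ by $({}^L\g,b_i^{-1},\til P)$ gives the algebra $\til\cU$, with generators $\til e_i,\til f_i,\til K^\nu$. These are the two halves of the modular double. Exchanging them interchanges small and large $b$.

The Casimir $\bC_k$ of \cite{Ip5} is the self-adjoint central element of $\cU$ with
\begin{equation}\label{HC}
\bC_k\equiv\sum_\nu e^{4\pi\bi(\nu,\varrho)}K^{2\nu}\quad\text{modulo}\quad\sum_if_i\,\cU,
\end{equation}
where $\nu$ runs over the weights of $V_k$ with multiplicities. (This is the adjoint of the expression in \cite[Section 6]{Ip5}.) It depends only on the $q_i$. The Casimirs $\til\bC_k\in\til\cU$ satisfy the same congruence, with the same vector $\varrho$.

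\subsection{Positive representations}

\begin{Def}\label{def}
A \emph{positive representation} of the modular double consists of positive injective self-adjoint operators $\pi(h)$, $h\in\cG$, on a Hilbert space, and a dense subspace $D$ with the following property. The operators $\pi(h)$ restrict to a representation of $\cU$ on $D$, and the powers
$$\pi(e_i)^{1/b_i^2},\qquad\pi(f_i)^{1/b_i^2},\qquad\pi(K^{\pm\omega_i})^{1/b_i^2}$$
restrict to a representation of $\til\cU$ on $D$. We do not require $D$ to be a core.

The representation has a \emph{central character} if all $\bC_k$ and $\til\bC_k$ act on $D$ by scalars. It has a \emph{virtual lowest weight} if there are $\Lambda\in\fa_\C$ and a linear functional $\ell\neq0$ on $D$ with
$$\ell\circ f_i=\ell\circ\til f_i=0,\qquad\ell\circ K^\nu=e^{2\pi\bi(\nu,\Lambda)}\ell,\qquad\ell\circ\til K^{\nu'}=e^{2\pi\bi(\nu',\Lambda)}\ell$$
for all $i$, $\nu\in P$ and $\nu'\in\til P$.
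\end{Def}

The last notion is that of \cite[Section 5]{Ip5}, written for functionals.

Let $b$ be small, and fix a reduced word $(i_1,\dots,i_N)$ for the longest element of $W$. For real $\l$, the standard representation $\cP_\l$ is given by operators $\pi_\l(h)$ on $L^2(\R^N,dv)$. Put $p_r=\frac1{2\pi\bi}\frac{\partial}{\partial v_r}$ and
$$M_r=\sum_{s<r}a_{i_si_r}b_{i_s}v_s+b_{i_r}(v_r+2\l_{i_r}).$$
Let $\cW$ be the span of the products of polynomials and decaying complex Gaussians. On $\cW$ one has
\begin{equation}\label{fK}
\begin{aligned}
f_i&=\sum_{r:\,i_r=i}e^{\pi b_ip_r}\,2\cosh(\pi M_r)\,e^{\pi b_ip_r},\\
K_i&=\exp\Big(-\pi\sum_sa_{i_si}b_{i_s}v_s-2\pi b_i\l_i\Big).
\end{aligned}
\end{equation}
The formula for $\til f_i$ is obtained by dividing $b_ip_r$ and $M_r$ by $b_i^2$. For large $b$, the standard representations are defined by exchanging the two halves.

Let $\Phi_b$ be Faddeev's quantum dilogarithm. It has modulus one on $\R$, has no zeros or poles in the strip $|\im u|<Q/2$, and satisfies
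$$\Phi_b(u-\bi b/2)=(1+e^{2\pi bu})\Phi_b(u+\bi b/2).$$
In horizontal strips it tends to $1$ on the left, and is asymptotic to a multiple of $e^{\pi\bi u^2}$ on the right. Hence, with $u_+=\max(u,0)$,
\begin{equation}\label{phi}
|\Phi_{b_i}(u+\bi\theta)^{\pm1}|\leq Ce^{\mp2\pi\theta u_+}\qquad\Big(u\in\R,\ |\theta|\leq\frac1{2b}\Big).
\end{equation}
By a \emph{dilogarithm product} we mean a finite product of unitary operators $\Phi_{b_i}(L+a(\l))^{\pm1}$. Here $L$ is a real linear form in $v$ and $p$, and $a$ is a real linear form in $\l$. Neither these forms nor the number of factors may depend on $b$.

We use the following known facts about the standard representations.

\begin{Thm}\label{known}
Let $b$ be small and $\l$ real.
\begin{enumerate}
\item[(S1)] \textup{\cite{FI,Ip2,Ip3}} For $h\in\cG$, the operator $\log\pi_\l(h)$ is a positive multiple of $U(\l)(L+a(\l))U(\l)^{-1}$, where $U(\l)$ is a dilogarithm product and $L,a$ are real linear forms. For $h=K^\nu$ one can take $U=1$. The operators $\pi_\l(e_i)$ do not depend on $\l$.
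\item[(S2)] \textup{\cite{FI,Ip2,Ip3,Ip5}} These operators form a positive representation with $D=\cW$, and $\cW$ is a core for $\pi_\l(f_i)$. The generators of both halves act on $\cW$ by finite linear combinations of exponentials of linear forms in $v,p,\l$. The Casimirs act by $C_k(\l)$ and $\til C_k(\l)$.
\item[(S3)] \textup{\cite{Ip2,Ip3,GS,FG}} There are unitary equivalences
$$A_j(\l)=U_je^{2\pi\bi\l_jL_j}U_j^{-1}:\cP_\l\longrightarrow\cP_{s_j\l},$$
where the dilogarithm product $U_j$ does not depend on $\l$, and the linear form $L_j$ depends on neither $\l$ nor $b$. They satisfy the Coxeter relations of $W$ up to scalars.
\end{enumerate}
\end{Thm}

Changes of the reduced word are implemented by dilogarithm products and linear changes of variables. In (S1) and (S3) the linear symplectic transformations have been absorbed into the forms $L$. If the word begins with $j$, then
\begin{equation}\label{Aj}
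A_j(\l)=S_j(v_1)^{-1}e^{-4\pi\bi\l_jp_1}S_j(v_1),\qquad S_j(u)=\frac{e^{\pi\bi u^2/2}}{\Phi_{b_j}(u)}.
\end{equation}
In the cluster realization \cite{Ip7}, this is, up to a scalar, the operator of $s_j$ in the Goncharov--Shen action of $W$ by cluster transformations \cite{GS}. A relation between cluster transformations holds between their operators up to a scalar \cite{FG}. This is the last assertion of (S3).

The representations we construct inherit the exponentiated relations of $\cP_\l$, in the following sense.

\begin{Def}\label{int}
Consider finite sums of expressions
$$\int\pi(h_1)^{\bi s_1}\cdots\pi(h_m)^{\bi s_m}\,d\sigma(s),\qquad h_1,\dots,h_m\in\cG,$$
where $\sigma$ is a complex measure on $\R^m$ such that $|\sigma|$ has all exponential moments. A positive representation is \emph{integrable} if every such sum that vanishes on all the standard representations vanishes on it too.
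\end{Def}

For instance, the Weyl relations between $K^\nu$ and $e_i,f_i$ are of this form.

\section{Kernels on coherent states}\label{sec:kernel}

In this section and the next, $b$ is small. For $z=(x,\xi)\in\R^{2N}$ let
$$\psi_z(v)=2^{N/4}e^{-\pi|v-x|^2+2\pi\bi\xi\cdot v}\in\cW.$$
The map $(\sB\eta)(z)=\<\eta,\psi_z\>$ is an isometry $L^2(\R^N)\to L^2(\R^{2N})$. The \emph{kernel} of a bounded operator $T$ is $\<T\psi_z,\psi_{z'}\>$. This is the integral kernel of $\sB T\sB^*$, so kernels compose by integration. We regard a linear form $L(v,p)$ as the function $L(x,\xi)$ on $\R^{2N}$.

\begin{Def}
Let $\chi:\R^{2N}\to\R^{2N}$ and $\phi:\R^{2N}\to\R$ be Lipschitz. A family of unitary operators $T(\z)$, $\z\in\R$, has \emph{type} $(\chi,\phi)$ and \emph{width} $r$ if its kernel $k_\z(z',z)$ continues holomorphically to $|\im\z|<r$ and satisfies
\begin{equation}\label{type}
|k_\z(z',z)|\leq C\exp\big(-2\pi\phi(z)\im\z-r|z'-\chi(z)|\big),
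\end{equation}
where $C$ is locally bounded in $\z$.
\end{Def}

The constant $C$ may depend on $b$ and on all other parameters. We only keep track of the widths and the Lipschitz constants.

\begin{Lem}\label{compose}
Let $T_1,T_2$ have types $(\chi_1,\phi_1)$, $(\chi_2,\phi_2)$ and width $r$. Let $M\geq1$ bound the Lipschitz constants of $\chi_2$ and $\phi_2$. Then $T_2T_1$ has type
\begin{equation}\label{law}
(\chi_2\circ\chi_1,\ \phi_1+\phi_2\circ\chi_1)
\end{equation}
and width $r'=r/(8\pi M)$.
\end{Lem}

\begin{proof}
The kernel of $T_2T_1$ is $\int k^{(2)}_\z(z'',z')k^{(1)}_\z(z',z)\,dz'$. Put $d=|z'-\chi_1(z)|$. For $|\im\z|<r'$ we have
\begin{align*}
2\pi|\im\z|\,|\phi_2(z')-\phi_2(\chi_1(z))|&\leq rd/4,\\
r'|z''-\chi_2(\chi_1(z))|&\leq r|z''-\chi_2(z')|+rd/4.
\end{align*}
So the integrand is at most the required bound multiplied by $e^{-rd/2}$. This factor is integrable in $z'$, which gives both the bound and holomorphy.
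\end{proof}

\begin{Lem}\label{basic}
Let $L\neq0$ be a real linear form, and let $a,a',s\in\R$.
\begin{enumerate}
\item[(i)] The family $e^{2\pi\bi a'\z L}$ has type $(\mathrm{id},a'L)$ and any width.
\item[(ii)] The family $e^{2\pi\bi s(L+a+a'\z)}$ has type $(\mathrm{id},0)$ and any width, with $C$ locally bounded in $s$.
\item[(iii)] The family $\Phi_{b_i}(L+a+a'\z)^{\pm1}$ has type $(\chi_L^{\pm1},\pm a'L_+)$ and width $c_1/b$. Here $\chi_L$ is a piecewise linear shear which preserves $L$ and depends only on $L$. The constant $c_1>0$ depends only on $L$ and on a bound for $|a'|$.
\end{enumerate}
\end{Lem}

\begin{proof}
An orthogonal symplectic transformation of $\R^{2N}$ is implemented by a unitary operator that permutes the coherent states, up to phases. We may therefore assume that $L=\kappa v_1$ with $\kappa>0$. Put $m=(x_1+x_1')/2$, and let $z_\perp$ denote the coordinates other than $x_1,\xi_1$. The kernel of multiplication by $H(\kappa v_1)$ has modulus
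$$\sqrt2\,e^{-\frac\pi2|z_\perp-z_\perp'|^2-\frac\pi2(x_1-x_1')^2}\left|\int_\R H(\kappa u)\,e^{-2\pi(u-m)^2+2\pi\bi(\xi_1-\xi_1')u}\,du\right|.$$

In case (iii), move the contour to $\R+\bi\theta$, where $|\kappa\theta|$ and $|a'\im\z|$ are at most $1/(4b)$. By \eqref{phi}, the function $H$ is bounded on the new contour by
$$C\exp\big(\mp2\pi(\kappa\theta+a'\im\z)(\kappa u)_+\big),\qquad u\in\R.$$
Replacing $(\kappa u)_+$ by $(\kappa x_1)_+$ costs a factor $e^{C|u-m|+C|x_1-x_1'|}$. The integral is therefore at most
$$C\exp\Big(\mp2\pi a'(\kappa x_1)_+\im\z+2\pi\theta\big(\xi_1'-\xi_1\mp\kappa(\kappa x_1)_+\big)+C|x_1-x_1'|\Big).$$
Take $|\theta|=1/(4b\kappa)$, with the sign that makes the middle term nonpositive. The Gaussian prefactor absorbs the last term, and gives decay at any exponential rate in $x_1-x_1'$ and $z_\perp-z_\perp'$. This proves (iii), with $\chi_L$ the map $\xi_1\mapsto\xi_1+\kappa(\kappa x_1)_+$.

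In cases (i) and (ii) the function $H$ is entire. On the shifted contour it is bounded by $Ce^{-2\pi a'\kappa u\im\z}$ and by $C$ respectively. The same calculation then applies with arbitrary $\theta$.
\end{proof}

Now let $\mu$ be dominant with stabilizer $W_J$, and let $y$ be a unit vector with $w_Jy=-y$. Put
$$\l(\z)=\mu+\z y,\qquad\text{so that}\quad w_J\l(\z)=\l(-\z).$$
Composing the operators (S3) along a reduced word for $w_J$ gives unitary equivalences
$$A(\z):\cP_{\l(\z)}\longrightarrow\cP_{\l(-\z)},\qquad\z\in\R.$$

\begin{Prop}\label{tame}
There are $c_2>0$ and $M\geq1$, depending only on $\g$, such that the following hold with width $r=c_2/b$.
\begin{enumerate}
\item[(i)] For $h\in\cG$ and $s\in\R$, the family $\pi_{\l(\z)}(h)^{\bi s}$ has type $(\mathrm{id},0)$, with $C$ locally bounded in $s$.
\item[(ii)] The family $A(\z)$ has type $(\mathrm{id},\phi)$, where $\phi$ has Lipschitz constant at most $M$. After multiplication by a scalar function that does not change the type,
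$$A(0)=1,\qquad A(-\z)A(\z)=1.$$
\end{enumerate}
\end{Prop}

\begin{proof}
Formula \eqref{law} is a group law on the pairs $(\chi,\phi)$ with $\chi$ bi-Lipschitz, and the two types in Lemma \ref{basic}(iii) are inverse to each other. A dilogarithm product and its inverse therefore have mutually inverse types. It follows that conjugation by a dilogarithm product with map $\chi$ takes a family of type $(\mathrm{id},\phi')$ to one of type $(\mathrm{id},\phi'\circ\chi^{-1})$. By (S1) and Lemma \ref{basic}(ii), this gives the type in (i).

Since $W_J$ fixes $\mu$ and $\mu_j=0$ for $j\in J$, each factor of $A(\z)$ has the form $U_je^{2\pi\bi a'\z L_j}U_j^{-1}$ with $|a'|\leq1$. Hence $A(0)=1$, and Lemma \ref{basic}(i) gives the type in (ii).

The dilogarithm products and the forms $L_j$ involved belong to a finite list determined by $\g$. The coefficients $a'$ are bounded because $|y|=1$. The vector $\mu$ enters only through the numbers $a$, which affect neither the widths nor the types. So Lemmas \ref{compose} and \ref{basic} give a width $c_2/b$ and a bound $M$ as stated. We choose $c_2$ so that $A(-\z)A(\z)$ also has this width.

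Since $w_J^2=1$, (S3) shows that $A(-\z)A(\z)$ is a scalar $\gamma(\z)$. The function $\gamma$ is even, and $\gamma(0)=1$. It is the value of the kernel at $(0,0)$, so it continues holomorphically to $|\im\z|<r$. The identity $\gamma(\z)\overline{\gamma(\bar\z)}=1$ holds on $\R$, hence on the strip, so $\gamma$ has no zeros. Its square root with value $1$ at $0$ is even and has modulus one on $\R$. We divide $A(\z)$ by this square root.
\end{proof}

\section{Complementary series}\label{sec:comp}

\subsection{The general construction}

\begin{Thm}\label{exist}
There is $c_3>0$, depending only on $\g$, such that for every Hermitian $\l$ with $|\im\l|<c_3/b$ there is an integrable positive representation, with a virtual lowest weight, on which the Casimirs act by $C_k(\l)$ and $\til C_k(\l)$.
\end{Thm}

\begin{proof}
Put $c_3=c_2/(2\pi M)$. The functions $C_k,\til C_k$ are $W$-invariant. By \eqref{herm}, a Hermitian $\l$ that is not real may therefore be taken to be $\l(\bi\tau)$ with $0<\tau<c_3/b$. For real $\l$ we use $\cP_\l$, and only Step 4 is needed.

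\medskip\noindent\emph{Step 1: bounded holomorphic families.}
Let $m_\z$ be multiplication by $e^{\pi\bi\z\phi(z)}$ on $L^2(\R^{2N})$. For real $\z$ define
$$\sA(\z)=m_{-\z}\sB A(\z)\sB^*m_{-\z},\qquad\sU_h(s,\z)=m_\z\sB\,\pi_{\l(\z)}(h)^{\bi s}\,\sB^*m_{-\z},$$
and $\sP(\z)=m_\z\sB\sB^*m_{-\z}$. By Proposition \ref{tame}, the integral kernels of these operators continue holomorphically to the strip $\Omega=\{|\im\z|<c_3/b\}$. The kernel of $\sA(\z)$ is bounded there by
$$C\exp\big(\pi(\phi(z')-\phi(z))\im\z-r|z'-z|\big)\leq Ce^{-r|z'-z|/2}.$$
The right hand side also bounds the kernels of $\sU_h(s,\z)$ and of $\sP(\z)=\sU_h(0,\z)$. By Schur's test, all three are holomorphic families of bounded operators on $\Omega$.

The following identities are immediate for real $\z$, and so hold on $\Omega$:
\begin{align}
\sA(-\z)\sA(\z)&=\sP(\z),&\sA(\z)\sP(\z)&=\sA(\z),\label{id1}\\
\sA(\bar\z)^*&=\sA(-\z),&\sU_h(s,\bar\z)^*&=\sU_h(-s,\z),\label{id2}\\
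\sU_h(s,\z)\sU_h(s',\z)&=\sU_h(s+s',\z),&\sA(\z)\sU_h(s,\z)&=\sU_h(s,-\z)\sA(\z).\label{id3}
\end{align}
The group law and local boundedness give
\begin{equation}\label{growth}
\|\sU_h(s,\z)\|\leq Ce^{C|s|},
\end{equation}
locally uniformly in $\z$. Moreover $\sU_h(s,\z)$ is weakly continuous in $s$. This is clear for real $\z$, and extends to $\Omega$ by Vitali's theorem.

Let $\cH_\z$ be the range of the idempotent $\sP(\z)$. It is closed and invariant under $\sU_h(s,\z)$. For $\eta\in\cW$ the function $\sB\eta$ has Gaussian decay, so
$$\iota_\z\eta=m_\z\sB\eta$$
is holomorphic in $\z$. The map $\iota_\z$ is injective, and $\sP(\z)\iota_\z=\iota_\z$ by continuation. For continuous $F$ of compact support we have
$$\sP(\z)F=\int F(z)e^{-\pi\bi\z\phi(z)}\,\iota_\z\psi_z\,dz.$$
Hence $\iota_\z\cW$ is dense in $\cH_\z$.

\medskip\noindent\emph{Step 2: positivity.}
For $0\leq t\leq\tau$ the operator $\sA_t=\sA(\bi t)$ is self-adjoint by \eqref{id2}. Let $R$ bound the norms of $\sA(\pm\bi t)$ on this interval. By \eqref{id1} we have $\sA_t=\sA_t\sA(-\bi t)\sA_t$, and so
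$$|\<\sA_tF,F\>|\leq R\|\sA_tF\|^2\qquad\text{for all }F.$$
The spectrum of $\sA_t$ therefore misses the interval $(-1/R,0)$. The minimum of the spectrum is continuous in $t$, because $\sA_t$ is norm continuous. It is nonnegative at $t=0$, where $\sA_0=\sB\sB^*$. We conclude that $\sA_\tau\geq0$.

For $F\in\cH_{\bi\tau}$, \eqref{id1} gives
$$\|F\|^2\leq R^2\|\sA_\tau F\|^2\leq R^3\<\sA_\tau F,F\>.$$
Thus $[F,F']=\<\sA_\tau F,F'\>$ is an inner product on $\cH_{\bi\tau}$, equivalent to the original one. By \eqref{id2} and \eqref{id3},
$$[\sU_h(s,\bi\tau)F,F']=\<\sU_h(s,-\bi\tau)\sA_\tau F,F'\>=[F,\sU_h(-s,\bi\tau)F'].$$
So $\sU_h(\cdot,\bi\tau)$ is a continuous unitary group for the new inner product. By Stone's theorem it equals $\pi(h)^{\bi s}$ for a unique positive injective self-adjoint operator $\pi(h)$.

\medskip\noindent\emph{Step 3: the relations.}
By (S2), the actions of $\cU$ and $\til\cU$ on $\cW$ are given by finite sums with coefficients entire in $\l$. The defining relations and the values $C_k(\l),\til C_k(\l)$ of the Casimirs therefore persist for complex $\l$. We transport these actions to $D=\iota_{\bi\tau}\cW$, and must identify them with the restrictions of the operators in Definition \ref{def}.

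Let $\pi(h)^a$ be one of those operators, where $a=1$ or $a=b_i^{-2}$. Let $h^{(a)}_\z$ denote the corresponding operator on $\cW$ at the parameter $\l(\z)$. For real $\z$ and $\eta\in\cW$, (S2) and the spectral theorem give
$$\int_\R e^{-s^2}\,\sU_h(s,\z)\,\iota_\z h^{(a)}_\z\eta\,ds=\int_\R e^{-(s+\bi a)^2}\,\sU_h(s,\z)\,\iota_\z\eta\,ds.$$
By \eqref{growth}, both sides are holomorphic on $\Omega$. Put $G(u)=e^{-u^2/4}$ and $G_a(u)=e^{au}G(u)$. At $\z=\bi\tau$ the identity reads
$$G(\log\pi(h))\,\iota_\z h^{(a)}_\z\eta=G_a(\log\pi(h))\,\iota_\z\eta.$$
Since $G$ has no zeros, $\iota_\z\eta$ lies in the domain of $\pi(h)^a$, and its image is $\iota_\z h^{(a)}_\z\eta$. We have obtained a positive representation.

A relation as in Definition \ref{int} holds for the operators $\sU_h(s,\z)$ when $\z$ is real. By \eqref{growth} it continues to $\z=\bi\tau$. So the representation is integrable.

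\medskip\noindent\emph{Step 4: the virtual lowest weight.}
As in \cite{Ip5}, the triangular system
$$M_r=\bi b_{i_r}Q_{i_r}/2,\qquad r=1,\dots,N,$$
has a unique solution $v^0\in\C^N$. Put $\ell(\eta)=\eta(v^0)$ for $\eta\in\cW$. By \eqref{fK}, every term of $\ell(f_i\eta)$ contains a factor $\cosh\pi(M_r-\bi b_i^2/2)$, and every term of $\ell(\til f_i\eta)$ contains a factor $\cosh\big(\pi(M_r-\bi/2)/b_i^2\big)$. Both factors vanish at $v^0$. The operators $K^\nu$ and $\til K^{\nu'}$ multiply by $e^{2\pi\bi(\nu,\Lambda(v))}$ and $e^{2\pi\bi(\nu',\Lambda(v))}$ for one and the same affine function $\Lambda(v)$. So $\ell$ has the required properties, with $\Lambda=\Lambda(v^0)$.
\end{proof}

\subsection{Orthogonal simple roots}

When $\im\l$ is a combination of orthogonal simple roots, the range can be made explicit. The change of variables below is the one that makes the rank one representation symmetric in $\pm\l$. It also underlies the construction in \cite{IM}.

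\begin{Prop}\label{orth}
Let $J$ be a set of pairwise non-adjacent nodes, and let $\mu$ be real with $\mu_j=0$ for $j\in J$. The conclusion of Theorem \ref{exist} holds for $\l=\mu+\sum_{j\in J}\z_jn_j$ whenever each $\z_j$ is imaginary and $|\z_j|<Q_j/2$.
\end{Prop}

\begin{proof}
Choose a reduced word that begins with the letters of $J$, and denote the corresponding variables by $v_j$. Let $T_\z$ be the substitution $v_j\mapsto v_j-\z_j$, and put
$$\iota_\z=\Big(\prod_{j\in J}\frac{S_j(v_j-\z_j)}{S_j(v_j)}\Big)T_\z,\qquad\Gamma_\z=\prod_{j\in J}\frac{S_j(v_j+\z_j)S_j(v_j-\z_j)}{S_j(v_j)^2}.$$

Suppose first that $\z$ is real. By \eqref{Aj}, $\iota_\z$ is the product of the operators $A_j$ at the parameters $\z_j/2$, so it commutes with $\pi_\l(e_i)=\pi_\mu(e_i)$. By \eqref{fK}, $T_\z$ conjugates $\pi_\l(K^\nu)$ to $\pi_\mu(K^\nu)$. It also conjugates each term of $f_i$ at $\l$ to the same term at $\mu$, except that the first term of $f_j$ acquires the argument $v_j+\z_j$ in place of $v_j$. Since
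$$S_j(u+\bi b_j/2)=2\cosh(\pi b_ju)S_j(u-\bi b_j/2),$$
conjugation by $S_j(v_j)/S_j(v_j+\z_j)$ corrects this term. The contour shifts involved have size $b_j<Q_j/2$ and cross no poles, and $\cW$ is a core for $f_i$. Hence $\iota_\z$ conjugates the self-adjoint operators $\pi_\l(e_i),\pi_\l(K^\nu),\pi_\l(f_i)$ to
\begin{equation}\label{twist}
\pi_\mu(e_i),\qquad\pi_\mu(K^\nu),\qquad\Gamma_\z\pi_\mu(f_i)\Gamma_\z^{-1}.
\end{equation}

Now let $|\im\z_j|<Q_j/2$. The $j$-th factor of $\Gamma_\z$ has no real zeros or poles, and tends to $e^{\mp\pi\bi\z_j^2}$ as $v_j\to\pm\infty$. So $\Gamma_\z^{\pm1}$ are bounded and holomorphic in $\z$. They are unitary for imaginary $\z$, because $\overline{S_j(u)}=S_j(\bar u)^{-1}$. The operators \eqref{twist} are then positive and self-adjoint.

The substitution $T_\z$ maps $\cW$ onto itself, and the multiplier in $\iota_\z$ has no real zeros and grows at most exponentially. So $\iota_\z$ is holomorphic and injective on $\cW$, with dense image. Steps 3 and 4 above now apply to the imaginary powers of \eqref{twist}.
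\end{proof}

\section{Central characters}\label{sec:cc}

Here $b$ may again be small or large.

\begin{Lem}\label{region}
Let $\l=\mu+\bi y$, where $\mu$ is dominant with stabilizer $W_J$. Put $g=e^{-4\pi\l}$, and suppose that $C(\l)\in\R^n$. Then $\omega_i(g)$ is real for $i\notin J$, and the following are equivalent.
\begin{enumerate}
\item[(a)] $C(\l)\in\cE$.
\item[(b)] The inequalities \eqref{sharp} hold.
\item[(c)] $\omega_i(g)>0$ for all $i\notin J$.
\item[(d)] $C(\l)=C(\l')$ for a Hermitian $\l'$ with $|\im\l'|\leq c_4/b$, where $c_4$ depends only on $\g$.
\end{enumerate}
\end{Lem}

\begin{proof}
The fundamental characters separate the $W$-orbits in the torus. Since they are real at $g$, we have $\bar g=wg$ for some $w\in W$, where $\bar g=e^{-4\pi\bar\l}$. Comparing absolute values gives $w\in W_J$. For $i\notin J$ the weight $\omega_i$ is fixed by $W_J$, so $\omega_i(g)$ is real.

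(a)$\Rightarrow$(b). An element $X\in\g_\R$ acts on $V_k$ by a real matrix. The negative eigenvalues of $e^X$ then have even multiplicities, and the non-real ones come in conjugate pairs.

(b)$\Rightarrow$(c). Let $i\notin J$. Every weight $\nu\neq\omega_i$ of $V_i$ satisfies $\nu\leq\omega_i-\alpha_i$, so $|\nu(g)|\neq|\omega_i(g)|$. Thus $\omega_i(g)$ is a simple real eigenvalue of $g$ on $V_i$. If it were negative, $\det_{V_i}(t+g)$ would change sign at a positive $t$.

(c)$\Rightarrow$(d). The element $u=e^{-4\pi\bi y}$ satisfies $\omega_i(u)=1$ for $i\notin J$. It therefore lies in the maximal torus of the compact simply connected group with Dynkin diagram $J$. Its $W_J$-orbit contains $e^{-4\pi\bi y'}$ for a unique point $y'$ of the closed alcove
$$\{y'\in\operatorname{span}(n_j:j\in J):0\leq(\alpha,y')\leq\tfrac12\text{ for all positive roots }\alpha\text{ of }J\}.$$
The orbit of $u^{-1}$ corresponds to the point $-w_Jy'$ of the alcove. Since $u^{-1}=wu$, we get $w_Jy'=-y'$. So $\l'=\mu+\bi y'$ is Hermitian and $C(\l')=C(\l)$. The roots are proportional to $b$, so $|y'|\leq c_4/b$.

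(d)$\Rightarrow$(a). The real invariant polynomials take real values at $-4\pi\l'$. Kostant's section \cite{Ko} is defined over $\R$ for the split form, so some $X\in\g_\R$ has the same invariants. Then $\tr_{V_k}e^X=C_k(\l')$ for all $k$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(1) For small $b$ we have $Q\leq2/b$, and Theorem \ref{exist} applies. For large $b$ we apply that theorem to ${}^L\g$, with the parameters $b_i^{-1}$, and exchange the two halves. The radius obtained is then a constant multiple of $\min_ib_i\geq Q/(2\sqrt3)$.

(2) Apply the functional $\ell$ to \eqref{HC} and to its counterpart in $\til\cU$. The eigenvalues of $\bC_k$ and $\til\bC_k$ are then $C_k(\l)$ and $\til C_k(\l)$, with the same $\l=-\bi(\Lambda+\varrho)$. They are real, since the Casimirs are symmetric operators. We may assume that $\l=\mu+\bi y$ with $\mu$ dominant. The first assertion of Lemma \ref{region}, applied to $\g$ and to ${}^L\g$, gives
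$$4(\omega_i,y)\in\Z,\qquad4b_i^{-2}(\omega_i,y)\in\Z\qquad(i\notin J).$$
As $b_i^2$ is irrational, $(\omega_i,y)=0$. So condition (c) of the lemma holds, and $C(\l)\in\cE$.

(3) Take $b_0\geq\sqrt3$ with $b_0^2\geq c_4/c$. For $b>b_0$ we have $c_4/b<cQ$, so part (1) applies to the parameter $\l'$ in Lemma \ref{region}(d).
\end{proof}

We record what the construction gives in the range of $b$ considered in \cite{Ip5}.

\begin{Cor}\label{small}
Let $b<1$. The eigenvalues of $(\bC_1,\dots,\bC_n)$ on integrable positive representations include
\begin{enumerate}
\item[(i)] a neighborhood of $\cR$ in $\R^n$ that does not depend on $b$;
\item[(ii)] every point of $\cE$ for which the diagram $J$ in Lemma \ref{region} has only components of type $A$.
\end{enumerate}
\end{Cor}

\begin{proof}
(i) The set of $C(\l)$ with $\l$ Hermitian and $|\im\l|<c_3/b$ does not depend on $b$, as one sees by rescaling $\l$. The fundamental characters define a proper map from the torus to $\C^n$, and the preimage of $\cR$ is the positive part of the torus. So a real point close enough to a given point of $\cR$ equals $C(\l)$, with $\im\l$ as small as we wish. Reality gives $e^{-4\pi\bar\l}=e^{-4\pi w\l}$ for some $w\in W$. For small $\im\l$ this forces $\bar\l=w\l$.

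(ii) Let $u$ be as in the proof of Lemma \ref{region}. Its component in a factor $SU(m)$ has a spectrum that is stable under conjugation. The eigenvalue $-1$ has even multiplicity, since the determinant is $1$. After a permutation, the eigenvalues different from $1$ occur in adjacent pairs $e^{\pm\bi\theta_j}$ with $0<\theta_j\leq\pi$. Proposition \ref{orth} now applies, with $|\z_j|=\theta_j/(2\pi b_j)<Q_j/2$.
\end{proof}

\begin{Cor}
If $n\geq2$, then no coordinate $C_k$ is bounded below on $\cE$.
\end{Cor}

\begin{proof}
Let $\mu\neq0$ be dominant with stabilizer $\{1,s_k\}$. For real $t$, the parameter $\l=-t\mu+\bi n_k/(2b_k)$ is Hermitian, so $C(\l)\in\cE$. The weights of $V_k$ that maximize $(\nu,\mu)$ are $\omega_k$ and $\omega_k-\alpha_k$. Each contributes $-e^{4\pi t(\omega_k,\mu)}$ to $C_k(\l)$. Since $(\omega_k,\mu)>0$, we have $C_k(\l)\to-\infty$ as $t\to\infty$.
\end{proof}

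\section{Examples in low ranks}\label{sec:ex}

\subsection{Type $A_1$}

Here $C(\l)=2\cosh(2\pi b\l)$, so $\cR=[2,\infty)$ and $\cE=[-2,\infty)$. The additional interval comes from imaginary $\l$.

\subsection{Type $B_2$}

Let $X=C_1$ and $Y=C_2$ be the characters of dimension $4$ and $5$. Write
$$\det\nolimits_{V_1}(t+g)=(t^2+at+1)(t^2+a't+1),$$
so that $X=a+a'$ and $Y=aa'+1$. The region $\cR$ is given by $a,a'\geq2$, and has its cusp at $(4,5)$.

For real $X$ and $Y$, this determinant is nonnegative for all $t>0$ exactly when $a'=\bar a$ or $a,a'\geq-2$. In these two cases the point comes from a subalgebra $\mathfrak{gl}(2,\R)$ or $\mathfrak{sl}(2,\R)\oplus\mathfrak{sl}(2,\R)$ of $\mathfrak{sp}(4,\R)$, respectively. Hence
$$\cE=\{X^2\leq4(Y-1)\}\ \cup\ \{X\geq-4,\ 2X+Y+3\geq0\}.$$

The part $a,a'\in[-2,2]$ is the curvilinear triangle with vertices $(4,5)$, $(-4,5)$ and $(0,-3)$. It is the image of the compact group. Its interior points come from no proper Levi subalgebra of $\g_\R$, so Proposition \ref{orth} does not reach them. Theorem \ref{exist} realizes a fixed neighborhood of the vertex $(4,5)$ for every small $b$, and the Main Theorem realizes the whole triangle for $b>b_0$.

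\end{document}
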